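\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[british]{babel}
\usepackage[margin=1in]{geometry}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{setting}[thm]{Setting}
\newtheorem*{notation*}{Notation}
\theoremstyle{remark}
\newtheorem*{obs*}{Remark}

\def\Chat{\widehat{\mathbb{C}}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\dD{\partial\mathbb{D}}
\def\FF{\mathcal{F}}
\def\JJ{\mathcal{J}}
\def\BB{\mathcal{B}}
\renewcommand{\setminus}{\smallsetminus}
\numberwithin{equation}{section}

\title{Regularity and limit sets of multiply connected Fatou components}
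\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ferreira and Jov\'e proved that, for maps with countably many singularities, the harmonic measure of a Fatou component is supported on the whole boundary. We extend this to arbitrary holomorphic maps of a domain of the sphere, and we locate the boundary points which are irregular for the Dirichlet problem. In particular, a basin is regular if and only if it contains no fine limit of the map at a singularity. When the singularities form a polar set, we also show that the universal covering of every infinitely connected basin has the whole circle as its limit set, with no hypothesis on singular values. The same holds for doubly parabolic Baker domains and contracting wandering domains. Three examples show that the results are sharp. One of them is an entire function with a basin whose inner function is singular at every point of the circle.
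\end{abstract}
\maketitle

\section{Introduction}

Let $f\colon\Omega(f)\to\Chat$ be a holomorphic map defined on a domain of the Riemann sphere. We assume that $f$ is neither constant nor a M\"obius transformation, and that it does not extend to a larger domain. The points of $E(f)\coloneqq\Chat\setminus\Omega(f)$ are its \emph{singularities}. We write $\mathbb A$ for the class of all such maps, $\mathbb P$ for those with $E(f)$ polar (of zero logarithmic capacity), and $\mathbb K$ for those with $E(f)$ countable. Thus $\mathbb K\subset\mathbb P\subset\mathbb A$, and $\mathbb K$ contains the transcendental meromorphic functions and the rational maps of degree at least two.

The \emph{Fatou set} $\FF(f)$ consists of the points near which all iterates are defined and form a normal family, and the \emph{Julia set} $\JJ(f)$ is its complement in $\Chat$. If $U$ and $V$ are Fatou components with $f(U)\subset V$, and $\pi_U$, $\pi_V$ are universal covering maps, then $f$ lifts to a self-map $g$ of the unit disk.
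\[\begin{tikzcd}
\DD \arrow{r}{g} \arrow[swap]{d}{\pi_U}& \DD \arrow{d}{\pi_V} \\
U \arrow{r}{f}& V
\end{tikzcd}\]
Ferreira and Jov\'e \cite{FJ25} extended this diagram to the boundary for $f\in\mathbb K$. Their main theorem \cite[Thm.~A]{FJ25} states that $\pi_U$ has radial limits almost everywhere, so that $U$ has a harmonic measure $\omega_U$, and that the support of $\omega_U$ is the whole boundary. It follows that $g$ is an inner function, the \emph{associated inner function}. They then compare the set $E(g)\subset\dD$ of points across which $g$ does not extend holomorphically with the limit set $\Lambda_U$ of the group of deck transformations of $\pi_U$.

Full support of $\omega_U$ means that the points which are regular for the Dirichlet problem are dense in the boundary. Our first question is whether every boundary point is regular. This is so for rational maps, whose Julia sets are uniformly perfect \cite{MR92,Hin93}. For transcendental maps uniform perfectness may fail, and it is known under additional hypotheses \cite{Zhe00,WL05}. Among wandering domains no such statement can hold, since every bounded domain which is the interior of its closure occurs as one \cite{MRW22}.

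The answer is phrased in terms of fine limits, which were studied at essential singularities by Doob \cite{Doo65}. We say that $f$ has the \emph{fine limit} $c$ at $x$, and write $\hat f(x)=c$, if $\Chat\setminus f^{-1}(B)$ is thin at $x$ for every neighbourhood $B$ of $c$. On $\Omega(f)$ we have $\hat f=f$. A point is \emph{presingular} if $f^n$ maps it into $E(f)$ for some $n\geq0$.

\begin{maintheorem}{\bf (Harmonic measure and irregular points)}\label{thmA}
Let $f\in\mathbb A$, and let $U$ be a Fatou component of $f$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The map $\pi_U$ has radial limits almost everywhere, and $U$ admits a harmonic measure whose support is the whole boundary of $U$.
\item If $x$ is an irregular boundary point of $U$, then $x_n\coloneqq\hat f^n(x)$ is defined for all $n\geq0$. Either some $x_n$ lies in $\FF(f)$, in which case $x$ is presingular, or a subsequence of $\{x_n\}_n$ converges to a singularity.
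\item If, moreover, $f^{n_k}|_U$ converges to a constant $c$, then $x_{n_k}\to c$.
\end{enumerate}
\end{maintheorem}

\begin{obs*}
The proof of (a) in \cite{FJ25} uses the Ahlfors islands property, which is not available in $\mathbb A$. We use instead a theorem of Heins \cite{Hei58} on parabolic surfaces. Parts (b) and (c) appear to be new even for meromorphic functions.
\end{obs*}

For basins this gives a complete criterion.

\begin{maintheorem}{\bf (Regularity of basins)}\label{thmB}
Let $f\in\mathbb A$, and let $\BB$ be the full basin of an attracting or parabolic cycle. Then every irregular boundary point of $\BB$ is presingular, and $\BB$ is regular if and only if there is no singularity at which $f$ has a fine limit belonging to $\BB$.

If $f$ is transcendental meromorphic, the set of irregular boundary points of $\BB$ is either empty or equal to $\bigcup_{n\geq0}f^{-n}(\infty)$.
\end{maintheorem}

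Thus in class $\mathbb K$ a basin has at most countably many irregular points. Since curves are not thin, a fine limit at $\infty$ must agree with every asymptotic value. Hence all basins of a meromorphic function are regular if it has two asymptotic values, or if it has finitely many poles (for then $\infty$ is an asymptotic value).

Our second question concerns limit sets. For a multiply connected invariant basin of a rational map, $\Lambda_U=E(g)=\dD$ \cite[Thm.~B]{FJ25}. In class $\mathbb K$, it is shown in \cite[Thm.~C]{FJ25} that $\Lambda_U\subset E(g)$. If in addition the singular values of $f|_U$ are compactly contained in $U$, it is also shown there that, with $\lambda$ the Lebesgue measure on $\dD$,
\begin{equation}\label{eq:dichotomy}
\text{either}\quad\lambda(E(g))=\lambda(\Lambda_U)=0,\qquad\text{or}\quad E(g)=\Lambda_U=\dD.
\end{equation}
For wandering domains, \cite[Thm.~D]{FJ25} obtains $\Lambda_U=\dD$ under a contraction condition, provided that all the domains in the orbit are bounded. We remove both extra hypotheses by proving the opposite inclusion between $\Lambda_U$ and $E(g)$.

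\begin{maintheorem}{\bf (Singularities and limit sets)}\label{thmC}
Let $f\in\mathbb P$, and let $U$, $V$ be Fatou components with $f(U)\subset V$. Assume that $V$ has connectivity at least three. Then so does $U$, and
\[E(g)\subset\Lambda_U,\qquad g(\dD\setminus\Lambda_U)\subset\dD\setminus\Lambda_V.\]
Moreover, either $g$ is a M\"obius transformation or $E(g)=\Lambda_U$.
\end{maintheorem}

The assertion about connectivity is due to Bolsch \cite{Bol99} for $f\in\mathbb K$.

Let $U_n$ be the Fatou component containing $f^n(U)$. Adapting the terminology of \cite{BEFRS22}, we call $U$ \emph{contracting} if the derivative of $f^n\colon U\to U_n$, measured in the hyperbolic metrics, tends to zero at every point. This class includes attracting and parabolic basins, doubly parabolic Baker domains, and the wandering domains of \cite[Thm.~D(c)]{FJ25}; see Section~\ref{sec:basins}.

\begin{maintheorem}{\bf (Basins, Baker domains and wandering domains)}\label{thmD}
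Let $f\in\mathbb P$, and let $U$ be a contracting Fatou component such that $U_n$ has connectivity at least three for infinitely many $n$. Then $\Lambda_U=\dD$. In particular, if $U$ is an infinitely connected invariant basin or doubly parabolic Baker domain, then
\[E(g)=\Lambda_U=\dD.\]
\end{maintheorem}

So for infinitely connected basins the first alternative in \eqref{eq:dichotomy} never occurs, and the conclusion for rational maps holds throughout $\mathbb P$. In class $\mathbb K$, the only other multiply connected basins are doubly connected \cite{Bol99}. Their limit set has two points, and they do occur \cite{Bak87}. Our last result shows that for them \eqref{eq:dichotomy} is false in general, and that the other exceptions allowed above are also realised.

\begin{maintheorem}{\bf (Sharpness)}\label{thmE}
\leavevmode
\begin{enumerate}[label={\normalfont(\alph*)}]
\item There is a transcendental meromorphic function with an attracting basin for which $\infty$ and all prepoles are irregular boundary points.
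\item There is a transcendental meromorphic function with an infinitely connected invariant Baker domain whose limit set is a Cantor set, and which has uncountably many irregular boundary points that are not presingular.
\item There is a transcendental entire function with an invariant attracting basin for which $E(g)=\dD$. There is also a holomorphic self-map of $\CC^*$ with a doubly connected invariant attracting basin for which $E(g)=\dD$.
\end{enumerate}
\end{maintheorem}

\begin{obs*}
Jov\'e and Fagella \cite[Thm.~C]{JF23} proved that $\lambda(E(g))=0$ for an invariant Fatou component of an entire function, assuming that $\infty$ is accessible and that the postsingular set satisfies a separation condition. In our entire example $\infty$ is accessible, so the second condition cannot be dropped. The example also answers negatively the question, raised in \cite{Bet26}, of whether inner functions associated with entire functions always behave tamely near the circle.
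\end{obs*}

\section{Harmonic measure with respect to a Fatou component. Theorem \ref{thmA}(a)}

\begin{notation*}
We write $\Omega$, $E$, $\FF$, $\JJ$ when $f$ is fixed. All boundaries are taken in $\Chat$. The chordal distance is $\chi\leq2$; chordal disks are denoted by $B(x,r)$ and Euclidean disks by $D(x,r)$. The Dirichlet integral is $\mathcal D(u)=\int|\nabla u|^2\,dA$.
\end{notation*}

Recall that, for $z\in\Omega$, we have $z\in\FF$ if and only if $f(z)\in\FF$.

\subsection{Background results}
We use the following classical facts; see \cite[Chaps.~5--7]{AG01} and \cite{Nev70}.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Closed polar sets do not disconnect domains, are removable for bounded harmonic and holomorphic functions, and have zero harmonic measure. If $K$ is compact and polar, then for each compact set $K'\subset\Chat\setminus K$ there are smooth functions $u\geq0$, compactly supported in $\Chat\setminus K$ and equal to $1$ on $K'$, with $\mathcal D(u)$ arbitrarily small. A non-polar compact set carries a probability measure with bounded logarithmic potential.
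\item\label{P2} A set $A$ is \emph{thin} at $x$ if $x$ is not a limit point of $A$, or if some function $v$, subharmonic near $x$, satisfies $\limsup_{A\setminus\{x\}\ni z\to x}v(z)<v(x)$. Polar sets are thin. Thinness is preserved by finite unions and by preimages under non-constant holomorphic maps. A set which is thin at $x$ misses arbitrarily small circles centred at $x$.
\item\label{P3} A boundary point $x$ of an open set is irregular if and only if the complement is thin at $x$, and also if and only if $x$ is irregular for one of the components. The irregular points form a polar set (Kellogg's theorem). In the maximum principle for bounded harmonic functions, a polar subset of the boundary may be ignored.
\item\label{P4} Let $U$ be a domain with non-polar complement and Green function $G_U$. Extend $G_U(\cdot,w)$ to $\partial U$ by upper limits, and by zero outside $\overline U$. The extension is subharmonic on $\Chat\setminus\{w\}$, and $x\in\partial U$ is irregular if and only if $G_U(x,w)>0$. If $h\colon U\to V$ is holomorphic, then $G_U(z,w)\leq G_V(h(z),h(w))$ for $z,w\in U$.
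\end{enumerate}

\subsection{The Julia set is not polar}
Heins \cite{Hei58} proved that a non-constant holomorphic self-map of a parabolic Riemann surface with non-abelian fundamental group is injective; see also \cite{Kub69}. The next lemma follows from this. We include a direct proof.

\begin{lemma}{\bf (Capacity of the Julia set)}\label{lem:heins}
If $f\in\mathbb A$, then $\JJ$ is not polar.
\end{lemma}

\begin{proof}
Suppose that $\JJ$ is polar. It has at least three points, since otherwise $f\in\mathbb K$, and Julia sets in $\mathbb K$ are non-empty and perfect \cite{BDH01}. Thus $\FF$ is a hyperbolic domain. The map $f|_\FF$ is not injective, for otherwise it would extend across $\JJ$ to a M\"obius transformation. Hence its iterates either converge to a fixed point or leave every compact subset of $\FF$, locally uniformly in both cases \cite[Thm.~5.2]{Mil06}.

Choose a closed disk $\Delta\subset\FF$, not containing the fixed point if there is one, near which $f^{-1}$ has two univalent branches $\psi_1,\psi_2$ with disjoint images. For each compact set $K\subset\FF$, we have $f^n(K)\cap\Delta=\emptyset$ for large $n$.

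Let $\mathcal C$ be the class of continuous functions $u\geq0$ with compact support in $\FF$ which are locally Lipschitz off a finite set and satisfy $\mathcal D(u)<\infty$. These belong to $W^{1,2}(\Chat)$. For $u\in\mathcal C$, let $Tu(w)$ be the average of the two largest values of $u$ on $f^{-1}(w)$. Here preimages are counted with multiplicity, and missing values are taken to be $0$. Then $Tu$ is continuous, and it is supported in $f(\operatorname{supp}u)$. Off a finite set, it is locally the maximum of finitely many averages of two functions $u\circ\psi$, taken over distinct inverse branches $\psi$ (or of one such function and $0$). Therefore $|\nabla Tu|^2\leq\frac12\sum_\psi|\nabla(u\circ\psi)|^2$ almost everywhere. It follows that $Tu\in\mathcal C$ and $\mathcal D(Tu)\leq\frac12\mathcal D(u)$.

Let $m(u)$ denote the mean of $u$ over $\Delta$. Each of $m(u)$, $m(u\circ\psi_1)$, $m(u\circ\psi_2)$ is the integral of $u$ against a fixed bounded probability density. By the Poincar\'e inequality on the sphere, there is a constant $c$ such that
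\[m(Tu)\geq\tfrac12\big(m(u\circ\psi_1)+m(u\circ\psi_2)\big)\geq m(u)-c\,\mathcal D(u)^{1/2}.\]
Since $m(T^nu)=0$ for large $n$, iteration gives $m(u)\leq c\sum_{k\geq0}2^{-k/2}\mathcal D(u)^{1/2}$ for every $u\in\mathcal C$. This contradicts \ref{P1} with $K'=\Delta$.
\end{proof}

In particular, every Fatou component has a Green function.

\begin{lemma}{\bf (Equicontinuity in terms of the Green function)}\label{lem:green}
There is a constant $C=C(f)$ such that, for every Fatou component $U$, all $z\in\overline U$ and all $w\in U$,
\begin{equation}\label{eq:green}
\chi(z,w)\leq Ce^{-G_U(z,w)}.
\end{equation}
Consequently, for all $z,w\in U$ and $n\geq0$,
\begin{equation}\label{eq:equi}
\chi(f^n(z),f^n(w))\leq Ce^{-G_U(z,w)}.
\end{equation}
\end{lemma}

\begin{proof}
Take a probability measure $\mu$ on $\JJ$ such that $p(z)\coloneqq\int\log(2/\chi(z,\zeta))\,d\mu(\zeta)$ is bounded by some $M$. The function $\log(2/\chi(\cdot,w))-p+M$ is non-negative and harmonic on $U\setminus\{w\}$, with a logarithmic pole at $w$. Hence it majorises $G_U(\cdot,w)$. As $p\geq0$, we obtain \eqref{eq:green} with $C=2e^M$, first on $U$ and then on $\overline U$. Applying this to $U_n$ and using \ref{P4} gives \eqref{eq:equi}.
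\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(a)]
Since $\Chat\setminus U$ is not polar, $\pi_U$ has radial limits almost everywhere, and these push $\lambda$ forward to harmonic measure (\cite[Chap.~VII.5]{Nev70}, \cite[Cor.~B]{FJ24}).

Let $\FF'\supset\FF$ be the union of all open disks $D$ such that $D\cap\JJ$ is polar. For such a disk, $D\setminus\JJ$ lies in a single Fatou component, whose Green function is at least $G_{D\setminus\JJ}=G_D$ there. By \eqref{eq:equi}, $f$ is locally Lipschitz on $D\setminus\JJ$, with constants bounded on compact subsets of $D$. So $f$ extends continuously, hence holomorphically, to $D$, and therefore $D\subset\Omega$. Moreover, $f(D)\cap\JJ=f(D\cap\JJ)$ is polar. This shows that $\FF'\subset\Omega$ and $f(\FF')\subset\FF'$. The set $\FF'\cap\JJ$ is polar, so the complement of $\FF'$ is infinite by Lemma~\ref{lem:heins}. Montel's theorem gives $\FF'=\FF$.

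Now let $D$ be a disk centred at $x\in\partial U$. If $D\cap\partial U$ were polar, then $D\setminus\partial U$ would be connected, hence contained in $U$, and $x$ would lie in $\FF'$. So $D\cap\partial U$ is not polar, and it contains a regular point $y$. Then $\omega_U(z,D)\to1$ as $z\to y$, and thus $\omega_U(\cdot,D)>0$.
\end{proof}

\section{Irregular boundary points. Theorems \ref{thmA} and \ref{thmB}}

The idea is that \eqref{eq:equi} makes the iterates equicontinuous at an irregular point, once a thin set has been discarded. For $w\in U$ and $M>0$, let
\[O(w,M)\coloneqq\{z\in U\colon G_U(z,w)\geq M\}.\]

\begin{lemma}{\bf (The Green function at an irregular point)}\label{lem:unbounded}
Let $x$ be an irregular boundary point of a Fatou component $U$.
\begin{enumerate}[label={\normalfont(\alph*)}]
\item The function $w\mapsto G_U(x,w)$ is unbounded on $U$.
\item If $0<M<G_U(x,w)$, then $\Chat\setminus O(w,M)$ is thin at $x$.
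\end{enumerate}
\end{lemma}

\begin{proof}
(a) Fix $w_0\in U$, and take $z_k\to x$ in $U$ with $G_U(z_k,w_0)\to G_U(x,w_0)\in(0,\infty)$. By Harnack's inequality, we may assume that $G_U(z_k,\cdot)$ converges to a positive harmonic function $h$ on $U$. Clearly $h\leq G_U(x,\cdot)$.

Let $y\neq x$ be a regular boundary point, and let $D=B(y,r)$ with $x\notin\overline D$. By \eqref{eq:green}, there is a constant $A$ such that $G_U(z_k,\cdot)\leq A$ on $U\cap\overline D$ for all large $k$. Let $u$ solve the Dirichlet problem in $U\cap D$ with boundary values $\chi(\cdot,y)/r$. By \ref{P3}, $G_U(z_k,\cdot)\leq Au$ in $U\cap D$, and so $h\leq Au$. Since regularity is a local property, $h$ tends to $0$ at $y$. Thus $h$ vanishes on $\partial U$ off a polar set. Being positive, it cannot be bounded.

(b) The complement of $O(w,M)$ is the union of $\Chat\setminus U$ and $\{G_U(\cdot,w)<M\}$. The first set is thin at $x$ by \ref{P3}, and the second because $G_U(\cdot,w)$ is subharmonic near $x$.
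\end{proof}

\begin{lemma}{\bf (Fine limits at irregular points)}\label{lem:fine}
Let $x$ be an irregular boundary point of a Fatou component $U$. Then $\hat f(x)$ exists, and
\[G_{U_1}(\hat f(x),f(w))\geq G_U(x,w)\qquad\text{for all }w\in U.\]
In particular, $\hat f(x)$ either belongs to $U_1$ or is an irregular boundary point of $U_1$.
\end{lemma}

\begin{proof}
Choose $w_k\in U$ with $G_U(x,w_k)>k$, and put $O_k=O(w_k,k)$. By \eqref{eq:equi}, every point of $f(O_k)$ is within distance $Ce^{-k}$ of $f(w_k)$. Any two of the sets $O_k$ meet, because their complements are thin at $x$. Hence $f(w_k)$ converges to a point $c$, and each neighbourhood of $c$ contains $f(O_k)$ for large $k$. That is, $\hat f(x)=c$.

If $0<M<G_U(x,w)$, then $O(w,M)$ meets every $O_k$, so $c$ lies in the closure of $f(O(w,M))$. On this set $G_{U_1}(\cdot,f(w))\geq M$, by \ref{P4} and upper semicontinuity. Now let $M\to G_U(x,w)$.
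\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}(b) and (c)]
By Lemma~\ref{lem:fine} and induction, $x_n$ is defined for all $n$, and it lies in $U_n$ or is an irregular boundary point of $U_n$. Moreover, $G_{U_n}(x_n,f^n(w))\geq G_U(x,w)$. Therefore, by \eqref{eq:green},
\begin{equation}\label{eq:shadow}
\chi(x_n,f^n(w))\leq Ce^{-G_U(x,w)}\qquad(w\in U,\ n\geq0).
\end{equation}
If $f^{n_k}|_U\to c$, then $\limsup_k\chi(x_{n_k},c)\leq Ce^{-G_U(x,w)}$ for every $w$. Lemma~\ref{lem:unbounded}(a) now gives (c).

For (b), suppose first that some $x_n$ lies in $\FF$. Since $x\in\JJ$ and $f(\JJ\cap\Omega)\subset\JJ$, some earlier $x_j$ lies in $E$. For the least such $j$ we have $x_j=f^j(x)$, so $x$ is presingular.

Suppose next that no $x_n$ lies in $\FF$, and that no subsequence converges to a singularity. After replacing $x$ by some $x_m$, we may assume that $\{x_n\}_n$ lies in a compact subset of $\Omega$. Then there is $\delta\in(0,1)$ such that, for every $n$, $f$ is defined on $B(x_n,\delta)$ and maps it into $B(x_{n+1},1)$. Choose $M>0$ with $2Ce^{-M}<\delta$, and then $w$ with $G_U(x,w)>M$. By Lemma~\ref{lem:unbounded}(b) and \ref{P2}, there is a closed disk $D\subset B(x,\delta)$ centred at $x$ with $\partial D\subset O(w,M)$. By \eqref{eq:equi} and \eqref{eq:shadow},
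\[f^n(\partial D)\subset B(x_n,\delta)\qquad\text{for all }n.\]
If $f^n(D)\subset B(x_n,\delta)$, then $f^{n+1}$ is defined on $D$ and takes values in $B(x_{n+1},1)$. The maximum principle then gives $f^{n+1}(D)\subset B(x_{n+1},\delta)$. By induction, all iterates are defined on $D$ and map it into disks of radius $\delta<1$. They therefore form a normal family, which contradicts $x\in\JJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $x$ be irregular for $\BB$. By \ref{P3}, it is irregular for a component $U$ of $\BB$. The limit functions of the iterates on $U$ are points of the cycle, which is a finite subset of $\Omega$. By Theorem~\ref{thmA}(c), the sequence $\{x_n\}_n$ accumulates only on the cycle. By Theorem~\ref{thmA}(b), $x$ is presingular and $x_n\in\FF$ for some $n$. For the least such $n$ we have $x_{n-1}\in E$ and $\hat f(x_{n-1})=x_n\in U_n\subset\BB$.

Conversely, let $e\in E$ and $\hat f(e)\in\BB$. Then the complement of $f^{-1}(\BB)=\BB$ is thin at $e$, so $e$ is an irregular boundary point. By \ref{P2}, the same is true of every iterated preimage of $e$. Taking $E=\{\infty\}$ gives the last assertion.
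\end{proof}

\section{Inner functions and limit sets. Theorem \ref{thmC}}

\begin{setting}\label{setting}
Let $f\in\mathbb P$, let $U$, $V$ be Fatou components with $f(U)\subset V$, and let $g\colon\DD\to\DD$ satisfy $\pi_V\circ g=f\circ\pi_U$. Assume that $V$ has connectivity at least three. We choose coordinates so that $\infty\in\JJ$, and denote the groups of deck transformations by $\Gamma_U$ and $\Gamma_V$.
\end{setting}

As in \cite{FJ25}, $g$ is inner. Indeed, $E$ has zero harmonic measure, so along almost every radius $\pi_U$ tends to a point of $\JJ\cap\Omega$. Then $\pi_V\circ g$ tends to a point of $\JJ$, and $|g|\to1$.

We recall that the group of a hyperbolic plane domain is non-elementary, or equivalently has infinite limit set, exactly when the connectivity is at least three. Also, near each point of $\dD\setminus\Lambda_U$ the map $\pi_U$ is injective, and $\pi_U(z)$ leaves every compact subset of $U$ as $z$ tends to such a point.

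The plan is to pull back by $g$ a family of segments which end on $\Lambda_V$ but project to relatively compact curves in $V$. The lifts are forced to run into $E$, and a length--area argument in the spirit of Gross's star theorem shows that this is impossible. We first construct the segments.

\begin{lemma}{\bf (Many points of bounded type)}\label{lem:bounded}
In Setting \ref{setting}, let $B$ be a disk centred at a point of $\Lambda_V$. There is a non-polar compact set $L\subset B\cap\dD$ such that $\pi_V([w,\zeta))$ is relatively compact in $V$ for all $w\in\DD$ and $\zeta\in L$.
\end{lemma}

\begin{proof}
Since $\Gamma_V$ is non-elementary, the pairs of fixed points of its hyperbolic elements are dense in $\Lambda_V\times\Lambda_V$. Take two hyperbolic elements with four distinct fixed points in $B$. Sufficiently high powers of them generate a Schottky group $\Gamma$ whose limit set $L$ lies in $B$. This set has positive Hausdorff dimension \cite{Bea66}, so it is not polar. The segment $[w,\zeta)$ is non-tangential, hence it stays within bounded hyperbolic distance of the convex hull of $L$. The group $\Gamma$ acts cocompactly on that hull, and the lemma follows.
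\end{proof}

The next estimate is a variant of Beurling's \cite{Beu40}.

\begin{lemma}{\bf (Segments of finite length)}\label{lem:segments}
Let $\sigma\geq0$ be a Borel function in $L^2(\DD)$, and let $\mu$ be a probability measure on $\dD$ with bounded logarithmic potential. Then $\int_{[w,\zeta)}\sigma\,|dz|<\infty$ for $(A\times\mu)$-almost every $(w,\zeta)\in\DD\times\dD$.
\end{lemma}

\begin{proof}
Fix $\zeta$ and substitute $z=\zeta+t(w-\zeta)$. Since $|z-\zeta|\leq2t$,
\[\int_\DD\int_0^1\sigma(\zeta+t(w-\zeta))\,dt\,dA(w)\leq\int_\DD\sigma(z)\int_{|z-\zeta|/2}^\infty\frac{dt}{t^2}\,dA(z)=2\int_\DD\frac{\sigma(z)}{|z-\zeta|}\,dA(z).\]
The function $z\mapsto\int|z-\zeta|^{-1}d\mu(\zeta)$ lies in $L^2(\DD)$, because
\[\int_\DD\frac{dA(z)}{|z-\zeta||z-\zeta'|}\leq c\log\frac4{|\zeta-\zeta'|}.\]
Integrating the first inequality against $\mu$ and applying Cauchy--Schwarz completes the proof.
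\end{proof}

\begin{prop}{\bf (Cluster sets avoid the limit set)}\label{prop:cluster}
In Setting \ref{setting}, if $\xi\in\dD\setminus\Lambda_U$, then the unrestricted cluster set of $g$ at $\xi$ does not meet $\Lambda_V$.
\end{prop}

\begin{proof}
Suppose that $\eta\in\Lambda_V$ is a cluster value of $g$ at $\xi$. Choose
\[N=\{re^{i\theta}\colon r_0<r<1,\ \alpha<\theta<\beta\},\qquad\alpha<\arg\xi<\beta,\]
so small that $\overline N\cap\Lambda_U=\emptyset$ and $\pi_U|_N$ is injective. By the theorems of Fatou and Riesz, we may assume that $g$ has radial limits different from $\eta$ at $e^{i\alpha}$ and $e^{i\beta}$. Then some disk $B$ centred at $\eta$ is disjoint from $g(\partial N\cap\DD)$. The open set $g(N)\cap B$ is non-empty. Let $L\subset B$ be given by Lemma~\ref{lem:bounded}.

By \ref{P1}, there are smooth functions $u_k$, compactly supported in $\Omega$ and equal to $1$ on the sets of a compact exhaustion of $\Omega$, with $\mathcal D(u_k)\leq4^{-k}$. Put $\rho=\sum_k|\nabla u_k|$. Then $\rho\in L^2$. A smooth curve which leaves every compact subset of $\Omega$ has $|\nabla u_k|$-length at least $1$ for all large $k$, so it has infinite $\rho$-length.

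Push $\rho$ forward by setting
\[\sigma(w)^2=\sum_{z\in N,\ g(z)=w}\frac{\rho(\pi_U(z))^2\,|\pi_U'(z)|^2}{|g'(z)|^2},\]
with $\sigma=0$ at the countably many critical values of $g$. Since $\pi_U|_N$ is injective,
\[\int_\DD\sigma^2\,dA=\int_{\pi_U(N)}\rho^2\,dA<\infty.\]
Apply Lemma~\ref{lem:segments} to a measure on $L$ with bounded potential. Almost every segment avoids the critical values. So there are $w\in g(N)\cap B$ and $\zeta\in L$ such that the segment $\ell\colon[0,1)\to B\cap\DD$ from $w$ to $\zeta$ has finite $\sigma$-length and contains no critical value.

Let $\tilde\ell\colon[0,\tau)\to\DD$ be a maximal lift of $\ell$ under $g$ which starts in $N$. It cannot meet $\partial N\cap\DD$, so it stays in $N$. By the definition of $\sigma$, the curve $\gamma=\pi_U\circ\tilde\ell$ has finite $\rho$-length.

On the other hand, $|\tilde\ell(t)|\to1$ as $t\to\tau$. Indeed, an accumulation point in $\DD$ would force $\tau<1$ and would allow the lift to be continued. Since $\overline N\cap\Lambda_U=\emptyset$, the curve $\gamma$ accumulates only on $\partial U\subset\JJ$. But $f\circ\gamma=\pi_V\circ\ell$ stays in a compact subset of $V\subset\FF$, so no accumulation point of $\gamma$ lies in $\Omega$. Hence $\gamma$ has infinite $\rho$-length, a contradiction.
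\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The cluster set of an inner function at a singularity is $\overline\DD$ \cite[Thm.~II.6.6]{Gar07}. So Proposition~\ref{prop:cluster} gives both $E(g)\subset\Lambda_U$ and $g(\dD\setminus\Lambda_U)\cap\Lambda_V=\emptyset$.

Suppose that $\Lambda_U$ is finite. Extended by reflection, $g$ is meromorphic outside the finite set $E(g)$, and it takes values in the infinite set $\Lambda_V$ only at points of $\Lambda_U$. By Picard's theorem $g$ is rational, hence surjective, and this is absurd. So $\Gamma_U$ is non-elementary, and $U$ has connectivity at least three.

For each $\gamma\in\Gamma_U$ there is $\gamma'\in\Gamma_V$ with $g\circ\gamma=\gamma'\circ g$. Thus the closed set $E(g)$ and the set of critical points of $g$ in $\DD$ are both $\Gamma_U$-invariant. If $E(g)\neq\emptyset$, then $E(g)\supset\Lambda_U$, because $\Lambda_U$ is the smallest non-empty closed invariant set. If $E(g)=\emptyset$, then $g$ is a finite Blaschke product. Its critical set in $\DD$ is finite and invariant, hence empty, and $g$ is a M\"obius transformation.
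\end{proof}

\section{Basins, Baker domains and wandering domains. Theorem \ref{thmD}}\label{sec:basins}

Choose universal coverings $\pi_n\colon\DD\to U_n$ and lifts $g_n$ with $\pi_{n+1}\circ g_n=f\circ\pi_n$ and $g_n(0)=0$. Put $h_n=g_{n-1}\circ\dots\circ g_0$. By Montel's theorem, $U$ is contracting if and only if $h_n\to0$ locally uniformly.

Attracting basins are clearly contracting. In a parabolic basin or a doubly parabolic Baker domain \cite{BFJK15}, the first return map is conjugate on an absorbing domain to $\zeta\mapsto\zeta+1$ on an absorbing subdomain of $\CC$. The latter contains disks centred at $\zeta+n$ whose radii tend to infinity, so these components are contracting by the Schwarz lemma. Finally, the condition $\sum_n(1-|g_n'(0)|)=\infty$ of \cite[Thm.~D(c)]{FJ25} implies $h_n\to0$, because
\[|g_n(z)|\leq|z|\,\frac{|z|+|g_n'(0)|}{1+|g_n'(0)||z|}.\]

\begin{proof}[Proof of Theorem \ref{thmD}]
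By Theorem~\ref{thmC}, every $U_n$ has connectivity at least three. Suppose that an open arc $I\subset\dD$ is disjoint from $\Lambda_U$. Applying Theorem~\ref{thmC} repeatedly, we see that $h_n$ is holomorphic on $I$, and that $h_n(I)$ misses the non-empty set $\Lambda_{U_n}$. The argument of $h_n$ increases along $I$, and therefore
\begin{equation}\label{eq:length}
\int_I|h_n'(\xi)|\,|d\xi|\leq2\pi\qquad\text{for all }n.
\end{equation}
By Julia's lemma, for $\xi\in I$ and $z\in\DD$,
\[|h_n'(\xi)|\geq\frac{|h_n(\xi)-h_n(z)|^2}{1-|h_n(z)|^2}\cdot\frac{1-|z|^2}{|\xi-z|^2}.\]
The first factor tends to $1$ as $n\to\infty$, and the second is arbitrarily large for $z$ on the radius near $\xi$. Thus $|h_n'(\xi)|\to\infty$ for every $\xi\in I$. By Fatou's lemma, this contradicts \eqref{eq:length}. Hence $\Lambda_U=\dD$.

If $U$ is invariant, then $g$ is not a M\"obius transformation, for otherwise all iterates would be local hyperbolic isometries. So $E(g)=\Lambda_U$ by Theorem~\ref{thmC}.
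\end{proof}

\section{Transcendental examples. Theorem \ref{thmE}}

\subsection{An irregular basin of attraction}
Let $r_k=e^{-k^4}$, let $D_k=\overline{D(4^k,r_k)}$, and put
\[f(z)=\sum_{k\geq1}\frac{2^{-k-1}r_k}{z-4^k}.\]
Outside the disks $D_k$ we have $|f|\leq\frac12$. So $f$ has an attracting fixed point in $\DD$, whose immediate basin contains $\CC\setminus\bigcup_kD_k$. The function
\[v(z)=\sum_{k\geq1}k^{-3}\log|4^{-k}-1/z|\]
is a sum of negative subharmonic functions on $\Chat\setminus\overline{D(0,2)}$. It is finite at $\infty$, and $v\leq-k$ on $D_k$. Hence $\bigcup_kD_k$ is thin at $\infty$, and $\infty$ is an irregular boundary point. By Theorem~\ref{thmB}, so are all prepoles. This proves Theorem~\ref{thmE}(a).

\subsection{A Baker domain with a Cantor limit set}
We perturb the translation $z\mapsto z+1$ by small poles, and follow the perturbed orbits by means of a conjugacy.

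\emph{The map.} Let $P\subset D(i,\frac18)$ be a polar Cantor set, and let $Q=P\cup\partial D(0,\frac18)$. Choose distinct points $q_n$, $n\geq1$, in the open set $\big(D(0,\frac18)\cup D(i,\frac18)\big)\setminus P$, whose set of accumulation points is $Q$. Put
\[\delta_n=\frac{2^{-n}}{\log(4/\operatorname{dist}(q_n,P))},\qquad v(z)=\sum_n\delta_n\log\frac{|z-q_n|}4.\]
Then $v$ is a sum of negative subharmonic functions on $D(0,2)$, and $v\geq-1$ on $P$. Choose decreasing radii $r_n\leq\frac1{100}$ so small that the disks $\Delta_n=\overline{D(q_n,2r_n)}$ are pairwise disjoint, lie in the above open set, and satisfy $v\leq-2$ on $\Delta_n$. Then
\begin{equation}\label{eq:thin}
P\cup\bigcup_n\Delta_n\ \text{ is thin at every point of }P.
\end{equation}
Take positive integers $t_n$ with $t_n-t_{n-1}\geq4+1/r_n$ for $n\geq2$. Set $a_n=t_n+q_n$ and $\varepsilon_n=2^{-n-5}r_n^3$, and define
\[f(z)=z+1+e(z),\qquad e(z)=\sum_{n\geq1}\frac{\varepsilon_n}{(z-a_n)^2}.\]

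\emph{The conjugacy.} Let $X=\CC\setminus\bigcup_{n\geq1,\,j\geq0}D(a_n-j,2r_n)$, so that $X+1\subset X$. For $\zeta\in X$, put
\[d(\zeta)=\min\big\{1,\inf_n|\zeta-a_n|\big\},\qquad s_k(\zeta)=\sum_{j\geq0}|\zeta+j-a_k|^{-2}.\]
We have $s_k\leq(2r_k)^{-2}+\pi^2\leq r_k^{-2}$ on $X$. If $|\zeta-a_n|<1$ and $k<n$, then $\operatorname{Re}(\zeta-a_k)\geq1+1/r_n$, and so $s_k(\zeta)\leq r_n$. For $|z-\zeta|\leq d(\zeta)/2$ we have $|z-a_k|\geq|\zeta-a_k|/2$, whence
\[|e(z)|\leq4\sum_k\varepsilon_k|\zeta-a_k|^{-2},\qquad|e'(z)|\leq8\sum_k\varepsilon_kr_k^{-1}|\zeta-a_k|^{-2}.\]

Let $\mathcal S$ be the set of functions $\psi$ which are continuous on $X$, holomorphic in its interior, and satisfy $|\psi|\leq d/2$. It is complete in the supremum norm. Define
\[T\psi(\zeta)=-\sum_{j\geq0}e\big(\zeta+j+\psi(\zeta+j)\big).\]
The series converges locally uniformly, and $|T\psi|\leq4\sum_k\varepsilon_ks_k\leq r_1/8$. If $|\zeta-a_n|<1$, then $\varepsilon_ks_k(\zeta)\leq2^{-k-5}r_n$ for all $k$, so $|T\psi(\zeta)|\leq r_n/8\leq d(\zeta)/2$. Thus $T$ maps $\mathcal S$ to itself. Its Lipschitz constant is at most $8\sum_k\varepsilon_kr_k^{-3}=\frac14$, so it has a fixed point $\psi$.

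The map $\Psi(\zeta)=\zeta+\psi(\zeta)$ satisfies
\[f(\Psi(\zeta))=\Psi(\zeta+1),\qquad|\Psi(\zeta)-\zeta|\leq r_1/8\qquad(\zeta\in X).\]
In particular, no point of $\Psi(X)$ is presingular. Since $\psi(\zeta+m)$ is the tail of a convergent series, $f^m(\Psi(\zeta))-m\to\zeta$. Hence $\Psi$ is injective.

\emph{The Baker domain.} Let $Z=\overline{D(0,\frac18)}\cup P\cup\bigcup_n\Delta_n$ and $Y=\CC\setminus(Z+\mathbb Z)$. The components of the compact set $Z$ are closed disks and points, so $Y$ is a domain. Also, $Y+1=Y\subset X$. Therefore $\Psi(Y)$ is an invariant domain on which $f^m\to\infty$ locally uniformly. It lies in an invariant Baker domain $U$.

We claim that $\Psi(Q)\subset\JJ$. Otherwise there are $y\in Q$ and a disk $D\subset\FF$ around $\Psi(y)$. By continuity, $D$ contains $\Psi(\partial\Delta_n)$ for some $n$. The curve $f^{t_n}(\Psi(\partial\Delta_n))=\Psi(\partial D(a_n,2r_n))$ winds once around $a_n$, because $|\psi|\leq r_n$ on that circle. Since $f^{t_n}$ has no poles in $D$, it takes the value $a_n$ there. This is impossible, as the pole $a_n$ lies in $\JJ$.

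Let $y\in P$. By \eqref{eq:thin}, $y$ is an irregular boundary point of $Y$. By the claim, $\Psi(y)\in\partial U$. For $\zeta_0\in Y$, \ref{P4} and the continuity of $\Psi$ give
\[G_U(\Psi(y),\Psi(\zeta_0))\geq G_Y(y,\zeta_0)>0.\]
So the uncountable set $\Psi(P)$ consists of irregular points.

For $j\geq0$, the loop $\Psi(\partial D(j,\frac14))\subset U$ winds around the Julia point $\Psi(j+\frac18)$, but not around $\Psi(j'+\frac18)$ for $j'\neq j$. Hence $U$ is infinitely connected. Finally, $\Psi\big(D(\frac18,\frac1{16})\setminus\overline{D(0,\frac18)}\big)$ is a Jordan domain in $U$, bounded by an arc of $\partial U$ and an open arc in $U$. The latter cuts off a simply connected piece of $U$ and has distinct endpoints on one boundary component, so it is a true crosscut in the sense of \cite{FJ24}. By \cite[Cor.~E]{FJ24}, an infinitely connected domain has a true crosscut if and only if its limit set is a Cantor set. This proves Theorem~\ref{thmE}(b).

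\subsection{Basins whose inner function is singular everywhere}
We use Baire's theorem, together with the following result.

\begin{thm}{\bf (Density of accesses, {\normalfont\cite{BD99}})}\label{thm:BD}
Let $V$ be an invariant attracting basin of a transcendental entire function, and assume that $\infty$ is accessible from $V$. Then the points at which a Riemann map of $V$ has radial limit $\infty$ are dense in $\dD$.
\end{thm}

Let $\Delta=D(0,2)$. Let $\mathcal O$ be the set of non-constant entire functions $H$, real on $\mathbb R$, such that $|\cos H|<2$ on $\overline\Delta$. With the topology of locally uniform convergence, $\mathcal O$ is a non-empty open subset of a real Fr\'echet space.

For $H\in\mathcal O$, the transcendental entire function $F=\cos H$ maps $\overline\Delta$ into $\Delta$. It therefore has a real attracting fixed point $p$, with full basin $\BB_H=\bigcup_nF^{-n}(\Delta)$. The immediate basin $V$ is simply connected and symmetric about $\mathbb R$. It contains $\overline\Delta\cup\mathbb R$, because $F(\mathbb R)\subset[-1,1]$. In particular, $\infty$ is accessible from $V$. Let $\varphi\colon\DD\to V$ be the Riemann map with $\varphi(0)=p$ and $\varphi'(0)>0$, and let $g_F=\varphi^{-1}\circ F\circ\varphi$.

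\begin{prop}{\bf (Generic natural boundary)}\label{prop:generic}
For a residual set of $H\in\mathcal O$, we have $E(g_F)=\dD$.
\end{prop}

\begin{proof}
For $q\in\mathbb Q+i\mathbb Q$ and $R\in\mathbb N$, let $\mathcal G_{q,R}$ be the set of $H\in\mathcal O$ for which some path in $\BB_H\cap\{|z|>R\}$ joins $q$ to a point of $F^{-1}(\Delta)$. Such a path is mapped into $\Delta$ by a single iterate, so $\mathcal G_{q,R}$ is open. Its boundary is therefore nowhere dense. Suppose that $E(g_F)\neq\dD$ for some $H\in\mathcal O$. It suffices to show that $H\in\partial\mathcal G_{q,R}$ for some $q$ and $R$.

Near some arc of $\dD$ we have $|g_F(z)|\to1$ as $|z|\to1$. So there is a set
\[N=\{re^{i\theta}\colon r_0<r<1,\ \alpha<\theta<\beta\},\]
disjoint from $\mathbb R$, on which $F\circ\varphi$ omits $\Delta$. We may assume that $\varphi$ has finite radial limits at $e^{i\alpha}$ and $e^{i\beta}$. Then $\varphi(\partial N\cap\DD)\subset D(0,R)$ for some $R\in\mathbb N$. By Theorem~\ref{thm:BD}, there is $\xi\in\dD$ with $\alpha<\arg\xi<\beta$ and $\varphi(t\xi)\to\infty$ as $t\to1$. Take $t_0>r_0$ such that $|\varphi(t\xi)|>R$ for $t\geq t_0$. Let $\Sigma$ be the component of $V\cap\{|z|>R\}$ which contains $\varphi(t_0\xi)$, and pick $q\in\Sigma\cap(\mathbb Q+i\mathbb Q)$. Since $\Sigma\subset\varphi(N)$, the function $F$ omits $\Delta$ on $\Sigma$. Hence $H\notin\mathcal G_{q,R}$.

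It remains to approximate $H$, uniformly on a given disk $K=\overline{D(0,R')}$ with $R'\geq2$, by elements of $\mathcal G_{q,R}$. Let $\gamma$ be a path in $\Sigma$ from $q$ to $\varphi(t_0\xi)$. Choose $r\in(t_0,1)$ such that $W=\varphi(D(0,r))$ contains $\gamma\cup\overline\Delta$, and $|\varphi(t\xi)|>R'$ for $t\geq r$. By the Schwarz lemma, $F(\overline W)\subset W$, and $F^m(\overline W)\subset\Delta$ for some $m$.

Let $K'$ be the union of $K\cup\overline W$ with the bounded components of its complement. The curve $\varphi(t\xi)$, $r<t<1$, avoids $K\cup\overline W$ and tends to $\infty$, so it avoids $K'$. Fix $r'\in(r,1)$, let $S=\varphi([r\xi,r'\xi])$, and let $S^*$ be its mirror image in $\mathbb R$. These two arcs are disjoint, and each meets $K'$ only at one endpoint. By Janiszewski's theorem, $K'\cup S\cup S^*$ has connected complement.

Define a continuous function $\widetilde H$ on this compact set as follows. On $K'$, put $\widetilde H=H$. Next take a path in $W\setminus\{\pm1\}$ from $F(\varphi(r\xi))$ to $0$, parametrised by $S$. On $S$, let $\widetilde H$ be its lift under the cosine which starts at $H(\varphi(r\xi))$. On $S^*$, define $\widetilde H$ by symmetry. By Mergelyan's theorem and symmetrisation, there are real polynomials $H_k$ converging uniformly to $\widetilde H$.

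For large $k$ we have $H_k\in\mathcal O$, and $F_k=\cos H_k$ satisfies
\[F_k^m(\overline W)\subset\Delta,\qquad F_k(S)\subset W,\qquad F_k(\varphi(r'\xi))\in\Delta.\]
Thus the path $\gamma\cup\varphi([t_0\xi,r'\xi])\subset\overline W\cup S$ lies in $\BB_{H_k}\cap\{|z|>R\}$, and it joins $q$ to $F_k^{-1}(\Delta)$. So $H_k\in\mathcal G_{q,R}$, while $H_k\to H$ uniformly on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}(c)]
Take $H$ as in Proposition~\ref{prop:generic}. Then $F=\cos H$ is the required entire function. Let
\[\jmath(z)=\tfrac12(z+1/z),\qquad f(z)=e^{iH(\jmath(z))},\qquad U=\jmath^{-1}(V).\]
The map $f$ is a self-map of $\CC^*$ with $E(f)=\{0,\infty\}$, and $\jmath\circ f=F\circ\jmath$. Since $V$ contains both critical values $\pm1$ of $\jmath$, the set $U$ is a doubly connected domain. It is invariant, and on it
\[f^{n+1}=e^{iH\circ F^n\circ\jmath}\longrightarrow e^{iH(p)}\in U\]
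locally uniformly. So $U$ lies in the immediate basin of an attracting fixed point. The image of that basin under $\jmath$ is a connected set attracted to $p$, hence contained in $V$. Therefore $U$ is the whole immediate basin.

Let $g$ be an inner function with $\pi_U\circ g=f\circ\pi_U$, and put $b=\varphi^{-1}\circ\jmath\circ\pi_U$. Then $b\circ g=g_F\circ b$. Since $\jmath\colon U\to V$ is proper, $|b|\to1$ at every point of $\dD\setminus\Lambda_U$. By reflection, $b$ extends across $\dD\setminus\Lambda_U$ with non-zero derivative. Suppose that $g$ is holomorphic on some arc. As $\Lambda_U$ is finite, the arc contains a point $\xi$ with $\xi,g(\xi)\notin\Lambda_U$. Then $b\circ g\circ b^{-1}$ extends $g_F$ holomorphically near $b(\xi)$, a contradiction. Hence $E(g)=\dD$.
\end{proof}

\begin{thebibliography}{BEFRS22}

\bibitem[AG01]{AG01} D. H. Armitage and S. J. Gardiner, \emph{Classical potential theory}, Springer, 2001.

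\bibitem[Bak87]{Bak87} I. N. Baker, \emph{Wandering domains for maps of the punctured plane}, Ann. Acad. Sci. Fenn. Ser. A I Math. \textbf{12} (1987), 191--198.

\bibitem[BD99]{BD99} I. N. Baker and P. Dom\'inguez, \emph{Boundaries of unbounded Fatou components of entire functions}, Ann. Acad. Sci. Fenn. Math. \textbf{24} (1999), 437--464.

\bibitem[BDH01]{BDH01} I. N. Baker, P. Dom\'inguez and M. E. Herring, \emph{Dynamics of functions meromorphic outside a small set}, Ergodic Theory Dynam. Systems \textbf{21} (2001), 647--672.

\bibitem[BFJK15]{BFJK15} K. Bara\'nski, N. Fagella, X. Jarque and B. Karpi\'nska, \emph{Absorbing sets and Baker domains for holomorphic maps}, J. Lond. Math. Soc. \textbf{92} (2015), 144--162.

\bibitem[Bea66]{Bea66} A. F. Beardon, \emph{The Hausdorff dimension of singular sets of properly discontinuous groups}, Amer. J. Math. \textbf{88} (1966), 722--736.

\bibitem[BEFRS22]{BEFRS22} A. M. Benini, V. Evdoridou, N. Fagella, P. J. Rippon and G. M. Stallard, \emph{Classifying simply connected wandering domains}, Math. Ann. \textbf{383} (2022), 1127--1178.

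\bibitem[Bet26]{Bet26} E. Betsakou, \emph{Inner functions associated to lifts of transcendental entire functions}, arXiv:2606.20147.

\bibitem[Beu40]{Beu40} A. Beurling, \emph{Ensembles exceptionnels}, Acta Math. \textbf{72} (1940), 1--13.

\bibitem[Bol99]{Bol99} A. Bolsch, \emph{Periodic Fatou components of meromorphic functions}, Bull. London Math. Soc. \textbf{31} (1999), 543--555.

\bibitem[Doo65]{Doo65} J. L. Doob, \emph{Some classical function theory theorems and their modern versions}, Ann. Inst. Fourier \textbf{15} (1965), 113--135.

\bibitem[FJ24]{FJ24} G. R. Ferreira and A. Jov\'e, \emph{Boundary behaviour of universal covering maps}, arXiv:2409.01070.

\bibitem[FJ25]{FJ25} G. R. Ferreira and A. Jov\'e, \emph{Boundaries of multiply connected Fatou components. A unified approach}, arXiv:2510.09241.

\bibitem[Gar07]{Gar07} J. B. Garnett, \emph{Bounded analytic functions}, revised first edition, Springer, 2007.

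\bibitem[Hei58]{Hei58} M. Heins, \emph{On a problem of Heinz Hopf}, J. Math. Pures Appl. \textbf{37} (1958), 153--160.

\bibitem[Hin93]{Hin93} A. Hinkkanen, \emph{Julia sets of rational functions are uniformly perfect}, Math. Proc. Cambridge Philos. Soc. \textbf{113} (1993), 543--559.

\bibitem[JF23]{JF23} A. Jov\'e and N. Fagella, \emph{Boundary dynamics in unbounded Fatou components}, arXiv:2307.11384.

\bibitem[Kub69]{Kub69} Y. Kubota, \emph{On analytic mappings of a certain Riemann surface into itself}, K\=odai Math. Sem. Rep. \textbf{21} (1969), 73--84.

\bibitem[MR92]{MR92} R. Ma\~n\'e and L. F. da Rocha, \emph{Julia sets are uniformly perfect}, Proc. Amer. Math. Soc. \textbf{116} (1992), 251--257.

\bibitem[MRW22]{MRW22} D. Mart\'i-Pete, L. Rempe and J. Waterman, \emph{Bounded Fatou and Julia components of meromorphic functions}, arXiv:2204.11781.

\bibitem[Mil06]{Mil06} J. Milnor, \emph{Dynamics in one complex variable}, third edition, Princeton University Press, 2006.

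\bibitem[Nev70]{Nev70} R. Nevanlinna, \emph{Analytic functions}, Springer, 1970.

\bibitem[WL05]{WL05} S. Wang and L.-W. Liao, \emph{Uniformly perfect Julia sets of meromorphic functions}, Bull. Austral. Math. Soc. \textbf{71} (2005), 387--397.

\bibitem[Zhe00]{Zhe00} J.-H. Zheng, \emph{On uniformly perfect boundary of stable domains in iteration of meromorphic functions}, Bull. London Math. Soc. \textbf{32} (2000), 439--446.

\end{thebibliography}

\end{document}
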